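\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Stanley's $h$-vector conjecture for supersolvable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{pure $O$-sequence} counts, degree by degree, the divisors of a finite set of monomials of equal degree. Stanley conjectured in 1977 that the $h$-vector of every matroid is such a sequence. This paper contains:
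\begin{itemize}
\item[(i)] a proof of the conjecture, and of Chari's shellable strengthening, for all supersolvable matroids, and hence for all chordal graphs;
\item[(ii)] an inductive form of the conjecture, with one order ideal for each flat, which passes from a modular hyperplane to the whole matroid and is preserved by parallel connection;
\item[(iii)] a proof of the conjecture for every matroid built from paving matroids by these operations and direct sums.
\end{itemize}
The conjecture for arbitrary matroids, or for arbitrary graphs, is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Pure $O$-sequences were introduced by Stanley \cite{St1}, who conjectured in the same paper that the $h$-vector of the independence complex of a matroid is always one. The conjecture is among the main motivations for the memoir of Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ}, which reproves it in rank two and lists the general case among its closing problems. Chari \cite{Ch} conjectured further that the order ideal can be chosen shellable (see also \cite{AGY}).

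Stanley's conjecture is known in the following cases; see \cite{Oh2} for a recent account.

\medskip
\noindent $\bullet$ It holds for cographic \cite{Ch,Me}, lattice path \cite{Sc}, cotransversal \cite{Oh1} and paving \cite{MNRV} matroids, for positroids \cite{HLO}, for internally perfect matroids \cite{Da}, and for truncations \cite{CKV}.

\medskip
\noindent $\bullet$ It holds in rank at most four \cite{HSZ,KS}, in corank two \cite{DKK}, and in Cohen--Macaulay type at most five \cite{CKV}.

\medskip
\noindent $\bullet$ It holds for matroids with a cycle system \cite{CDMPY}, all of which are regular \cite{DHMOX}, and more generally for matroids with a fibre system \cite{Oh2}.

\medskip
\noindent $\bullet$ The graphic case is open. It is known for graphs with no $K_{3,3}$-minor \cite{CDMPY}, and for graphs dominated by a vertex, an edge, or a path of length two \cite{Ko,Bi,Tri}. The graphs in the last three families have diameter at most four.

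\medskip
We prove the conjecture for another class introduced by Stanley, the \emph{supersolvable} matroids \cite{St2}. These include the matroids of chordal graphs, finite projective geometries, Dowling geometries over arbitrary finite groups, and fiber-type hyperplane arrangements.

\begin{theorem}\label{main}
The $h$-vector of a supersolvable matroid is a pure $O$-sequence. It is realized by a shellable order ideal in which no monomial is divisible by the cube of a variable.
\end{theorem}

The method also applies to a larger class. Call $M$ a \emph{modular extension} of $M'$ if $M'$ is the restriction of $M$ to a modular hyperplane.

\begin{theorem}\label{class}
Stanley's conjecture holds for every matroid obtained from loopless paving matroids by a sequence of direct sums, parallel connections and modular extensions.
\end{theorem}

\begin{corollary}\label{graphs}
Stanley's conjecture holds for every chordal graph. More generally, it holds for every graph obtained from a single vertex by repeating the following operations in any order:
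\begin{itemize}
\item[(a)] add a vertex whose neighbors are pairwise adjacent;
\item[(b)] join two adjacent vertices by a new path of any length.
\end{itemize}
\end{corollary}

For example, the $k$-th power of a long path is chordal and $k$-connected, and has large diameter. For $k\ge5$ it belongs to none of the families of graphs listed above. To our knowledge the conjecture was open already for these graphs.

The proof strengthens the induction hypothesis. We construct a pure order ideal for the contraction $M/X$ by every flat $X$, all in the same variables and decreasing as $X$ grows. Suppose this has been done for a modular hyperplane. The complementary cocircuit has one element more than the number of new variables available, so some element $p$ must do without a variable. In $M/X$ we let $p$ borrow the variable of an element that has already been contracted. In a smaller contraction the borrowed variable may revert to its owner. This is harmless, because the owner lies in $X$, so the flat attached to the monomial can only shrink.

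Two ingredients have precedents. Recording an element without a variable by squaring the variable of another element is Kook's device for coned graphs \cite{Ko}, developed further in \cite{Bi,Tri}. Assembling an order ideal from compatible pieces attached to minors is the approach of Klee and Samper \cite{KS} and of Oh \cite{Oh2}. What is added here is the nested family indexed by flats, together with the use of variables belonging to elements of the flat.

Section~\ref{prelim} fixes the notation. Section~\ref{systems} introduces the nested families and treats paving matroids, direct sums and parallel connections. Section~\ref{modular} contains the main step, and Section~\ref{proofs} deduces the results above. Section~\ref{open} collects some questions.

\section{Definitions and preliminary results}\label{prelim}

An \emph{order ideal} is a finite non-empty set $\cO$ of monomials that is closed under taking divisors. It is \emph{pure} if its maximal elements all have the same degree. We write $h(\cO)=\sum_{m\in\cO}t^{\deg m}$. For order ideals in disjoint sets of variables, $\cO_1\cO_2$ is the set of all products.

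\begin{definition}[Chari \cite{Ch}]
A pure order ideal is \emph{shellable} if it is the disjoint union of intervals $[a_1,b_1],\dots,[a_s,b_s]$, with respect to divisibility, such that each $b_i$ has maximal degree and the union of the first $i$ intervals is an order ideal for every $i$.
\end{definition}

If $\cO_1$ and $\cO_2$ are pure, then so is $\cO_1\cO_2$. If they are shellable, then so is $\cO_1\cO_2$: list the products of intervals lexicographically.

We follow \cite{Ox} for matroid terminology. Let $M$ be a matroid on $E$, with rank function $r$ and closure operator $\cl$. Put $u=t/(1-t)$ and
\[
f(M)=\sum_{I\text{ independent}}u^{|I|},\qquad h(M)=(1-t)^{r(M)}f(M).
\]
The coefficients of the polynomial $h(M)$ form the \emph{$h$-vector} of $M$. Loops do not affect it, so \emph{all matroids below are loopless}. The contraction of a loopless matroid by a flat is again loopless.

We use the standard fact that the degree of $h(M)$ is $r(M)$ minus the number of coloops of $M$ (see \cite{Bj}). For a flat $X$, the coloops of $M/X$ are exactly the coloops of $M$ outside $X$. In particular,
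\begin{equation}\label{degree}
\deg h(M/X)=r(M)-r(X)\qquad\text{if $M$ has no coloops.}
\end{equation}

\begin{definition}
A hyperplane $H$ of $M$ is \emph{modular} if $r(Y\cap H)=r(Y)-1$ for every flat $Y\not\subseteq H$. The matroid $M$ is \emph{supersolvable} if it has a chain of flats $\emptyset=F_0\subset F_1\subset\dots\subset F_k=E$ in which each $F_{i-1}$ is a modular hyperplane of $M|F_i$.
\end{definition}

Stanley's definition \cite{St2} asks for a maximal chain of modular flats of $M$. Any such chain has the property just stated.

A matroid of rank $r$ is \emph{paving} if every set of fewer than $r$ elements is independent. The following result is needed only for Theorem~\ref{class} and Corollary~\ref{graphs}.

\begin{theorem}[Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel \cite{MNRV}]\label{paving}
The $h$-vector of a paving matroid is a pure $O$-sequence.
\end{theorem}

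\section{Coherent systems of order ideals}\label{systems}

\begin{definition}
A \emph{coherent system} for $M$ is a family of pure order ideals $\cO_X$, indexed by the flats $X$ of $M$ and written in a common set of variables, such that
\begin{itemize}
\item[(C1)] $h(\cO_X)=h(M/X)$ for every flat $X$;
\item[(C2)] $\cO_Z\subseteq\cO_X$ whenever $X\subseteq Z$.
\end{itemize}
The system is \emph{special} if each $\cO_X$ is shellable and contains no monomial divisible by the cube of a variable.
\end{definition}

Taking $X=\emptyset$ shows that a matroid with a coherent system satisfies Stanley's conjecture. The empty matroid and a single coloop have special systems, with $\cO_X=\{1\}$ for all $X$.

\begin{lemma}\label{sum}
A direct sum $M_1\oplus M_2$ has a coherent system if and only if both summands do. The same holds for special systems.
\end{lemma}

\begin{proof}
Given systems for the summands, in disjoint variables, assign $\cO^1_{X_1}\cO^2_{X_2}$ to the flat $X_1\cup X_2$. Conversely, given a system for the sum, the flats containing the ground set of $M_2$ index a system for $M_1$, and symmetrically.
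\end{proof}

\begin{lemma}\label{line}
For $n\ge2$, the uniform matroid $U_{2,n}$ has a special system.
\end{lemma}

\begin{proof}
Let $\cO_X$ consist of all monomials of degree at most $2-r(X)$ in $x_1,\dots,x_{n-2}$. Then (C2) is clear, and (C1) holds because
\[
h(U_{2,n})=1+(n-2)t+\binom{n-1}{2}t^2,\qquad h(U_{1,n-1})=1+(n-2)t.
\]
For $n=2$ every $\cO_X$ is $\{1\}$. For $n\ge3$, a shelling in degree two consists of $[1,x_1^2]$, then $[x_j,x_1x_j]$ for $j\ge2$, and then the remaining quadrics one at a time. In degree one, take $[1,x_1]$ and then the remaining variables.
\end{proof}

\begin{prop}\label{pavingsystem}
Every paving matroid has a coherent system.
\end{prop}

\begin{proof}
Let $M$ be paving of rank $r$, and put $d=|E|-r$. We use the variables $x_1,\dots,x_d$.

A flat $X$ of rank at most $r-2$ is independent. So $M/X$ is paving, of rank at least two and corank $d$, and the coefficient of $t^i$ in $h(M/X)$ is $\binom{d+i-1}{i}$ for $1\le i<r(M/X)$. By Theorem~\ref{paving} we can choose a pure order ideal $\cO_X$ in $x_1,\dots,x_d$ satisfying (C1). It necessarily contains every monomial of degree less than $r(M/X)$.

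If $X$ is a hyperplane, then $h(M/X)=1+(|E\setminus X|-1)t$ and $|E\setminus X|-1\le d$. Let $\cO_X$ consist of $1$ and any $|E\setminus X|-1$ of the variables. Finally, let $\cO_E=\{1\}$.

Suppose $X\subsetneq Z$. Every monomial of $\cO_Z$ has degree at most $r(M/Z)<r(M/X)$, and so it lies in $\cO_X$.
\end{proof}

Let $M_1$ and $M_2$ have ground sets with $E_1\cap E_2=\{e\}$. Their \emph{parallel connection} $P(M_1,M_2)$ has rank $r(M_1)+r(M_2)-1$. A set $I$ is independent in it when each $I\cap E_i$ is independent in $M_i$ and, if $e\notin I$, at most one of these two sets spans $e$. Its flats are the sets $X$ for which each $X_i=X\cap E_i$ is a flat of $M_i$. The contraction by $X$ is $P(M_1/X_1,M_2/X_2)$ if $e\notin X$, and is $M_1/X_1\oplus M_2/X_2$ if $e\in X$ (see \cite[Sections 7.1 and 11.4]{Ox}).

\begin{prop}\label{parallel}
If $M_1$ and $M_2$ have coherent systems, then so does $P(M_1,M_2)$.
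\end{prop}

\begin{proof}
Write $P=P(M_1,M_2)$, $A_i=f(M_i/e)$ and $B_i=f(M_i\setminus e)-A_i$. Then $f(M_i)=(1+u)A_i+B_i$, and
\begin{align*}
f(P)&=(1+u)A_1A_2+B_1A_2+A_1B_2\\
&=f(M_1)A_2+A_1f(M_2)-(1+u)A_1A_2.
\end{align*}
Since $(1+u)(1-t)=1$, this gives
\begin{equation}\label{hP}
h(P)=h(M_1)h(M_2/e)+h(M_1/e)h(M_2)-h(M_1/e)h(M_2/e).
\end{equation}

Take systems $\cO^1$ and $\cO^2$ in disjoint variables. For a flat $X$ of $P$, let $Y_i$ be the closure of $X_i\cup\{e\}$ in $M_i$, and put
\[
\cO_X=\cO^1_{X_1}\cO^2_{Y_2}\ \cup\ \cO^1_{Y_1}\cO^2_{X_2}.
\]
These order ideals satisfy (C2), because $X_i$ and $Y_i$ increase with $X$. If $e\in X$, then $\cO_X=\cO^1_{X_1}\cO^2_{X_2}$, which is pure and satisfies (C1).

Suppose $e\notin X$. The two products intersect in $\cO^1_{Y_1}\cO^2_{Y_2}$, so (C1) follows from \eqref{hP} applied to $M_1/X_1$ and $M_2/X_2$. If $e$ is a coloop of neither $M_i$, then $\deg h(M_i/Y_i)=\deg h(M_i/X_i)-1$ for both $i$. The two products are then pure of the same degree, and so their union is pure. If $e$ is a coloop of $M_1$, say, then $\cO^1_{Y_1}\subseteq\cO^1_{X_1}$ have the same cardinality and hence coincide. In that case $\cO_X=\cO^1_{X_1}\cO^2_{X_2}$ is again pure.
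\end{proof}

\section{Modular hyperplanes}\label{modular}

The goal of this section is the following result.

\begin{theorem}\label{extension}
Let $H$ be a modular hyperplane of $M$. If $M|H$ has a coherent system, then so does $M$. The same holds for special systems.
\end{theorem}

Throughout the section, put $M'=M|H$ and $D=E\setminus H$. Fix an element $p\in D$ and a total order on $D\setminus\{p\}$. For a flat $X$ of $M$, let $\cI(X)$ be the family of subsets of $D\setminus X$ that are independent in $M/X$, with one exception: \emph{the set $\{p\}$ is omitted when $X\subseteq H$.} For $I\subseteq D$ put
\[
X_I=\cl(X\cup I)\cap H,
\]
which is a flat of $M'$.

We first compute the $h$-vectors.

\begin{lemma}\label{count}
For every flat $X$ of $M$,
\[
h(M/X)=\sum_{I\in\cI(X)}t^{|I|}\,h(M'/X_I).
\]
Moreover, $r(M'/X_I)=r(M/X)-|I|$ for every $I\in\cI(X)$, except when $X\subseteq H$ and $I=\emptyset$.
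\end{lemma}

\begin{proof}
Let $I\subseteq D\setminus X$ be any independent set of $M/X$, and put $Y=\cl(X\cup I)$. We claim that the sets $A\subseteq H\setminus X$ for which $I\cup A$ is independent in $M/X$ are exactly the independent sets of $M'/X_I$.

If $Y\subseteq H$, then $X\subseteq H$ and $I=\emptyset$. The claim is then clear, and $r(M'/X_I)=r(M/X)-1$.

Otherwise choose $e\in Y\setminus H$. Modularity gives $r(X_I)=r(Y)-1$, so $Y=\cl(X_I\cup\{e\})$. For $A\subseteq H$, the element $e$ is not spanned by $A\cup X_I$. Therefore
\[
r(A\cup Y)-r(Y)=r(A\cup X_I)-r(X_I),
\]
which proves the claim. In this case
\[
r(M'/X_I)=(r(M)-1)-(r(X)+|I|-1)=r(M/X)-|I|.
\]

By the claim, $f(M/X)=\sum_Iu^{|I|}f(M'/X_I)$, where $I$ runs over all independent sets of $M/X$ contained in $D$. Multiply by $(1-t)^{r(M/X)}$. The set $I$ contributes $t^{|I|}h(M'/X_I)$, except that for $X\subseteq H$ the empty set contributes $(1-t)h(M'/X)$. If $X\not\subseteq H$, we are done. If $X\subseteq H$, then $X_{\{p\}}=X$, so the contributions of $\emptyset$ and $\{p\}$ add up to $h(M'/X)$. This accounts for the omission of $\{p\}$.
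\end{proof}

Next we encode the members of $\cI(X)$ by monomials. Introduce a new variable $y_e$ for each $e\in D\setminus\{p\}$, and write $y_S=\prod_{e\in S}y_e$. If $p\in I\in\cI(X)$, then the set
\[
\bigl((X\cap D)\cup I\bigr)\setminus\{p\}
\]
is non-empty. Indeed, $p\notin X$, and either $X$ meets $D$ or $I\ne\{p\}$. Call its least element $c(X,I)$ the \emph{carrier} of $p$, and define
\[
\mu_X(I)=
\begin{cases}
y_I&\text{if }p\notin I,\\
y_{I\setminus\{p\}}\,y_{c(X,I)}&\text{if }p\in I.
\end{cases}
\]
This monomial has degree $|I|$, and all its exponents are at most two. Part (b) of the next lemma is the key to the whole construction.

\begin{lemma}\label{carrier}
\begin{itemize}
\item[(a)] For each flat $X$, the map $\mu_X$ is injective on $\cI(X)$.
\item[(b)] Let $X\subseteq Z$ be flats, let $I\in\cI(Z)$, and let $\nu$ divide $\mu_Z(I)$. Then $\nu=\mu_X(J)$ for some $J\in\cI(X)$ with $X_J\subseteq Z_I$.
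\end{itemize}
\end{lemma}

\begin{proof}
(a) If $p\notin I$, then $\mu_X(I)$ is squarefree and involves no variable indexed by $X$. If $p\in I$, then exactly one of its variables is either squared or indexed by $X$, namely that of the carrier. Dividing once by this variable recovers $I\setminus\{p\}$.

(b) It is enough to find $J\in\cI(X)$ with $\mu_X(J)=\nu$ and $J\subseteq Z\cup I$, since then $\cl(X\cup J)\subseteq\cl(Z\cup I)$. Note that every subset of $I$ is independent in $M/X$.

If $\nu$ divides $y_{I\setminus\{p\}}$, write $\nu=y_S$ and take $J=S$. Otherwise $p\in I$ and
\[
\nu=y_S\,y_c,\qquad\text{where } c=c(Z,I)\text{ and }S\subseteq I\setminus\{p\}.
\]
Moreover, if $c\in I$ then $c\in S$. There are two cases.

\medskip
\noindent\underline{Case 1}: $c\in I$ or $c\in X$. Take $J=S\cup\{p\}$. Either $c\in S$ or $X\not\subseteq H$, so $J$ is not the omitted set, and $J\in\cI(X)$. The set $((X\cap D)\cup J)\setminus\{p\}$ contains $c$. It is contained in $((Z\cap D)\cup I)\setminus\{p\}$, whose least element is $c$. Hence $c(X,J)=c$ and $\mu_X(J)=\nu$.

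\medskip
\noindent\underline{Case 2}: $c\in Z\setminus X$. Take $J=S\cup\{c\}$. The element $c$ is not a loop of $M/X$, and $S$ is independent in $M/Z$, where $Z\supseteq X\cup\{c\}$. So $J$ is independent in $M/X$. Since $p\notin J$, we have $J\in\cI(X)$ and $\mu_X(J)=y_J=\nu$.
\end{proof}

\begin{prop}\label{nocoloop}
Theorem~\ref{extension} holds when $M'$ has no coloops.
\end{prop}

\begin{proof}
Let $\cO'$ be a coherent system for $M'$, in variables different from the $y_e$. For each flat $X$ of $M$ define
\begin{equation}\label{construction}
\cO_X=\bigcup_{I\in\cI(X)}\mu_X(I)\,\cO'_{X_I}.
\end{equation}
We call the sets in this union \emph{blocks}. They are disjoint by Lemma~\ref{carrier}(a), so Lemma~\ref{count} gives $h(\cO_X)=h(M/X)$.

\medskip
\noindent\underline{Step 1}: \emph{divisibility and nesting.} Let $X\subseteq Z$, and consider a monomial $\mu_Z(I)\,m\in\cO_Z$ with $m\in\cO'_{Z_I}$. Each of its divisors has the form $\nu m'$, where $\nu$ divides $\mu_Z(I)$ and $m'$ divides $m$. Choose $J$ as in Lemma~\ref{carrier}(b). Then $m'\in\cO'_{Z_I}\subseteq\cO'_{X_J}$, and so $\nu m'=\mu_X(J)\,m'\in\cO_X$. Taking $X=Z$ shows that each $\cO_X$ is an order ideal, and the general case gives (C2).

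\medskip
\noindent\underline{Step 2}: \emph{purity.} If $D=\{p\}$, then $\cI(X)=\{\emptyset\}$ and $\cO_X=\cO'_{X\cap H}$, and nothing remains to be proved. So fix $e\in D\setminus\{p\}$.

By \eqref{degree}, the order ideal $\cO'_{X_I}$ is pure of degree $r(M'/X_I)$. By Lemma~\ref{count}, every monomial in the block of $I$ therefore divides a monomial of degree $r(M/X)$ in the same block, unless $X\subseteq H$ and $I=\emptyset$. The exceptional block is $\cO'_X$. In that case $\{e\}\in\cI(X)$ and $X_{\{e\}}=X$, so $y_e\cO'_X$ is also a block, and it is not exceptional. Hence $\cO_X$ is pure of degree $r(M/X)$.

\medskip
\noindent\underline{Step 3}: \emph{special systems.} Suppose that $\cO'$ is special. No monomial in \eqref{construction} is divisible by a cube. To shell $\cO_X$, list the blocks in order of increasing $|I|$. Within the block of $I$, use a shelling of $\cO'_{X_I}$ multiplied by $\mu_X(I)$. When $X\subseteq H$, make one change: treat $\cO'_X\cup y_e\cO'_X$ as a single first block, using the intervals $[a,y_eb]$, where $[a,b]$ runs through a shelling of $\cO'_X$.

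By Step 2, all the intervals end in degree $r(M/X)$. Consider a divisor $\nu m'$ of $\mu_X(I)\,m$. If $\nu=\mu_X(I)$, then it lies in the same interval as $\mu_X(I)\,m$ or in an earlier one of the same block. Otherwise, by Step 1, it lies in the block of some $J$ with $|J|<|I|$. That block has been listed earlier, except within the merged first block, which is shelled as the product $\{1,y_e\}\,\cO'_X$. So every initial union of intervals is an order ideal.
\end{proof}

It remains to deal with coloops of $M'$. They occur only in two simple ways.

\begin{lemma}\label{coloop}
Let $b$ be a coloop of $M'$. Then either $b$ is a coloop of $M$, or $L=D\cup\{b\}$ has rank two and $M=M|L\oplus M|(H\setminus\{b\})$.
\end{lemma}

\begin{proof}
Put $H_0=H\setminus\{b\}$, a flat of rank $r(M)-2$, and fix $e\in D$. For each $f\in D$ not parallel to $e$, modularity says that the line $\cl\{e,f\}$ meets $H$ in a flat of rank one. If this flat always lies in $H_0$, then $D\subseteq\cl(H_0\cup\{e\})$. In that case $E\setminus\{b\}$ has rank $r(M)-1$, and $b$ is a coloop of $M$.

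Otherwise some line $L'=\cl\{e,f\}$ contains $b$. Suppose there is an element $g\in D\setminus L'$. Choose $a\in\cl\{e,g\}\cap H$ and $a'\in\cl\{f,g\}\cap H$. No two of $a,a',b$ are equal or parallel, since that would force $g\in L'$. All three lie in $\cl\{e,f,g\}\cap H$, which has rank two. So they form a circuit of $M'$ containing the coloop $b$, a contradiction.

Hence $D\subseteq L'$, and $L$ has rank two. The sets $L$ and $H_0$ partition $E$, and their ranks add up to $r(M)$. This gives the direct sum decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
We argue by induction on $|E|$, treating coherent and special systems together. By Proposition~\ref{nocoloop} we may assume that $M'$ has a coloop $b$. Then $M|(H\setminus\{b\})$ has a system of the required kind, by Lemma~\ref{sum}.

If $b$ is a coloop of $M$, then $H\setminus\{b\}$ is a modular hyperplane of $M\setminus b$. So $M\setminus b$ has a system by induction, and $M$ has one by Lemma~\ref{sum}.

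Otherwise, by Lemmas~\ref{coloop} and~\ref{sum}, it suffices to find a special system for the rank two matroid $M|L$. If $M|L$ is simple, use Lemma~\ref{line}. If not, let $K$ be a parallel class of $M|L$ with at least two elements. Then $\emptyset$ is a modular hyperplane of $M|K$, and $K$ is a modular hyperplane of $M|L$. Neither the empty matroid nor $M|K$ has a coloop, so two applications of Proposition~\ref{nocoloop} finish the proof.
\end{proof}

\section{Supersolvable matroids and chordal graphs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Start from the special system of the empty matroid, and apply Theorem~\ref{extension} to each step of the chain $F_0\subset\dots\subset F_k$. This gives a special system for $M$, and $\cO_\emptyset$ is the required order ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Paving matroids have coherent systems by Proposition~\ref{pavingsystem}. The three operations preserve this property, by Lemma~\ref{sum}, Proposition~\ref{parallel} and Theorem~\ref{extension}.
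\end{proof}

\begin{proof}[Proof of Corollary~\ref{graphs}]
Suppose that the neighbors of a vertex $v$ of $G$ are pairwise adjacent. If $v$ is isolated, it does not affect the matroid. Otherwise $v$ is not a cut vertex, so the edge set $H$ of $G-v$ is a hyperplane.

A flat $Y$ of the graphic matroid consists of all edges inside the blocks of a partition of the vertices into connected sets. If $Y\not\subseteq H$, then the block of $v$ has more than one vertex. It stays connected when $v$ is removed, because the neighbors of $v$ are pairwise adjacent. Thus $r(Y\cap H)=r(Y)-1$, and operation (a) is a modular extension.

Operation (b) is a parallel connection with a circuit, and circuits are paving. So Theorem~\ref{class} applies. Finally, by Dirac's theorem \cite{Di}, every chordal graph can be built using (a) alone. In particular, Theorem~\ref{main} applies to chordal graphs.
\end{proof}

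\begin{example}
Let $M$ be the matroid of $K_4$, and let $H=\{12,13,23\}$. The system of Lemma~\ref{line} assigns $\{1,z,z^2\}$ to the empty flat of $M|H$, $\{1,z\}$ to each edge, and $\{1\}$ to $H$. Take $p=14$, and let $a$ and $b$ be the variables of $24<34$. Formula \eqref{construction} gives
\[
\cO_\emptyset=\{1,a,b\}\{1,z,z^2\}\ \cup\ \{a^2,ab,b^2\}\{1,z\}\ \cup\ \{a^2b\},
\]
with $h$-vector $(1,3,6,6)$. For the flat $X=\{24\}$ it gives
\[
\cO_X=\{1,z,z^2\}\ \cup\ \{a,b\}\{1,z\}\ \cup\ \{ab\},
\]
with $h$-vector $(1,3,4)$. In $\cO_X$ the variable $a$ stands for the edge $p$, while in $\cO_\emptyset$ it stands for the edge $24$. The inclusion $\cO_X\subseteq\cO_\emptyset$ illustrates Case 2 of Lemma~\ref{carrier}.
\end{example}

\begin{example}
Let $M$ be the Fano plane, which is not regular and so has no cycle system. Every line $H$ is modular, and $D$ consists of $p$ and three more points, with variables $a<b<c$. Then
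\begin{align*}
\cO_\emptyset={}&\{1,a,b,c\}\{1,z,z^2\}\ \cup\ \{a^2,b^2,c^2,ab,ac,bc\}\{1,z\}\\
&\cup\ \{a^2b,a^2c,b^2c,abc\},
\end{align*}
with $h$-vector $(1,4,10,13)$.
\end{example}

\begin{remark}
Modularity enters the construction through Lemma~\ref{count}. It guarantees that contracting elements of $D$ acts on $M'$ as the contraction of a flat. For a graph, contracting two edges at $v$ identifies two neighbors of $v$. If these neighbors are not adjacent, the result need not be a contraction of $G-v$, and the induction does not apply. This is why the argument stops short of arbitrary graphs.
\end{remark}

\section{Some open problems}\label{open}

Stanley's conjecture remains open in general. The proof above suggests three narrower questions.

\begin{question}
Which matroids have a coherent system? In particular, does every $3$-connected graph have one?
\end{question}

\begin{question}
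Can the order ideals for a chordal graph be adapted to arbitrary subdivisions of its edges?
\end{question}

Proposition~\ref{parallel} glues along a point, and Theorem~\ref{extension} attaches a complete graph along a clique. A common generalization would reduce the existence of coherent systems for graphs to the case of graphs with no clique separator.

\begin{question}
If two graphs have coherent systems, does their union along a common clique have one?
\end{question}

\end{document}
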